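# A change-of-variables proof of the Giansiracusa–Tillmann vanishing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giansiracusa and Tillmann used Thom spectra to prove that certain generalized Miller–Morita–Mumford classes vanish integrally on fibrewise boundaries. We give a half-page proof of their full theorem from the definition of fibre integration and textbook facts about vector bundles. Separately, we prove their application to handlebody groups without Hatcher's theorems on diffeomorphisms of 3-manifolds, and so without the Smale conjecture.

## 1. Introduction

Cohomology is singular, with integer coefficients unless stated otherwise. Diffeomorphisms preserve orientation.

Let $\rho:P\to B$ be an oriented bundle of closed smooth $d$-manifolds, with vertical tangent bundle $T$. For $X\in H^*(BSO(d))$, the *generalized Miller–Morita–Mumford class* is
$$\widehat X(P)=\rho_!\,X(T)\in H^*(B),$$
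where $\rho_!$ is integration over the fibre. The main theorem of Giansiracusa and Tillmann is the following.

**Theorem 1** ([GT, Theorem B]). *Let $W$ be a compact oriented smooth $(d+1)$-manifold. Let $E\to B$ be a $W$-bundle with structure group $\mathrm{Diff}(W)$, and let $\partial E\to B$ be its fibrewise boundary. Let $X$ be a monomial in the Euler class $e$ and the Pontryagin classes $p_j$. If $d$ is odd, or if $X$ can be written as a monomial in the $p_j$ alone, then*
$$\widehat X(\partial E)=0\quad\text{in }H^*(B;\mathbb Z).$$

For the universal bundle this says that $r^*\widehat X=0$, where $r:B\mathrm{Diff}(W)\to B\mathrm{Diff}(\partial W)$ is restriction to the boundary. Neither $W$ nor $\partial W$ need be connected.

Now let $W$ be a handlebody of genus $g\ge2$ with boundary $\Sigma$. The components of $\mathrm{Diff}(\Sigma)$ are contractible [EE], so the classes $\kappa_n=\widehat{e^{n+1}}$ lie in the cohomology of the mapping class group $\Gamma_g$. The *handlebody group* $H_g\subset\Gamma_g$ consists of the mapping classes that extend over $W$.

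**Theorem 2** ([GT, Theorem A]). *For $g\ge2$ and $k\ge1$, the class $\kappa_{2k-1}$ restricts to zero in $H^{4k-2}(H_g;\mathbb Z)$.*

### Previous proofs

The only published proof of the full Theorem 1 that I know is the original one. It has four parts:

1. construct a cofibre sequence of spectra $\mathbf{MTSO}(d+1)\to\Sigma^\infty BSO(d+1)_+\to\mathbf{MTSO}(d)$;
2. compute the second map in cohomology;
3. construct Pontryagin–Thom maps for bundles with and without boundary;
4. prove that these maps are compatible up to homotopy.

Theorem 2 is then deduced from $e^2=p_1$ and Hatcher's theorem $B\mathrm{Diff}(W)\simeq BH_g$, which rests on the Smale conjecture [H1, H2].

Church, Farb and Thibault [CFT, Corollary 1.6] gave another proof for boundaries of handlebody bundles, with rational coefficients. It uses Pontryagin numbers and Thom's theorem on representing homology classes by manifolds. As they point out, it does not give the integral statement.

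### What is new

The theorems are those of [GT]. The contribution of this note is their proofs.

- **Section 2 proves Theorem 1 with none of the four parts above.** We extend $X(T)$ over $E$ and observe that we are then integrating over the class $[\partial W]=0\in H_d(W)$. We also need no Gysin map for manifolds with boundary and no fibrewise Stokes formula.
- **The proof covers all powers of $e$ when $d$ is odd.** The proof of [GT, Proposition 2.2] discards the higher powers using $e^2=0$. For odd $d\ge3$ that identity holds only after inverting 2, since $e^2$ reduces to $w_d^2\ne0$ in $H^*(BSO(d);\mathbb Z/2)$. Our argument does not use it.
- **Section 3 proves Theorem 2 without Hatcher's theorems.** It replaces the handlebody bundle by a fibration whose fibre is a graph up to homotopy. This section is not needed for Theorem 1.

The ingredients are classical. Extending stable characteristic classes over a null-bordism is Pontryagin's argument that the characteristic numbers of a boundary vanish [MS, §§4, 17]. Its combination with the fibrewise Stokes formula (for which see [BB]) may well be familiar to experts in the case of Pontryagin monomials. The extension of the Euler class in odd rank, which we prove directly, also follows from the classical identity $e=\beta w_{d-1}$, where $\beta$ is the integral Bockstein.

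## 2. Proof of Theorem 1

### The definition of fibre integration

Let $Y\to B$ be a Serre fibration over a path-connected base, whose fibre $F$ has $H^j(F)=0$ for $j>d$. The Serre spectral sequence vanishes above row $d$, so it has an edge homomorphism
$$H^n(Y)\twoheadrightarrow \mathsf E_\infty^{n-d,d}\subset \mathsf E_2^{n-d,d}=H^{n-d}(B;\mathcal H^d(F)).$$
Evaluation on a $\pi_1(B)$-invariant class $\mu\in H_d(F)$ is a map of local systems $\mathcal H^d(F)\to\mathbb Z$. Applying it after the edge homomorphism gives
$$\int_\mu:H^n(Y)\to H^{n-d}(B).$$
For an oriented bundle $\rho$ with closed $d$-dimensional fibre $M$, the map $\int_{[M]}$ is the standard definition of $\rho_!$, due to Borel and Hirzebruch [BH, §8]. See [Gr] for an exposition and a discussion of the other usual definitions.

Let $f:Y'\to Y$ be a map over $B$ between two such fibrations, and let $\mu$ be an invariant class in the fibre of $Y'$. Edge homomorphisms are natural and $\langle f^*a,\mu\rangle=\langle a,f_*\mu\rangle$. Hence we have the change-of-variables formula
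$$\int_\mu f^*y=\int_{f_*\mu}y\qquad\text{for all }y\in H^*(Y).\tag{$*$}$$

### The proof

We may assume that $B$ is a connected CW complex. Discard the closed components of $W$, which does not change $\partial E$. Then $H^j(W)=0$ for $j>d$, so $(*)$ applies to the inclusion $i:\partial E\to E$.

Let $V$ and $T$ be the vertical tangent bundles of $E$ and $\partial E$. Give $V$ a metric, and let $\nu$ be the outward unit normal along $\partial E$.

*The Pontryagin classes of $T$ extend over $E$.* Since $i^*V=\mathbb R\nu\oplus T$, we have $p_j(T)=i^*p_j(V)$ [MS, Lemma 15.2].

*If $d$ is odd, so does the Euler class.* Let $q:S\to E$ be the unit sphere bundle of $V$. Let $\tau\to S$ be the oriented $d$-plane bundle with fibres $\tau_v=v^\perp$. The map $\nu:\partial E\to S$ satisfies $q\nu=i$ and $\nu^*\tau=T$. The Gysin sequence [MS, Theorem 12.2] contains the exact segment
$$H^d(E)\xrightarrow{\ q^*\ }H^d(S)\longrightarrow H^0(E).$$
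Since $\tau$ has odd rank, $2e(\tau)=0$ [MS, Property 9.4]. Since $H^0(E)$ is torsion-free, exactness gives $e(\tau)=q^*z$ for some $z$. Therefore $e(T)=\nu^*q^*z=i^*z$.

Under either hypothesis of the theorem, it follows that $X(T)=i^*y$ for some $y\in H^*(E)$. As $i_*[\partial W]=0$ in $H_d(W)$, formula $(*)$ gives
$$\widehat X(\partial E)=\int_{[\partial W]}i^*y=\int_{i_*[\partial W]}y=0.\qquad\blacksquare$$

### Consequences

For $d$ even we have $e^2=p_{d/2}$ [MS, Corollary 15.8], so even powers of $e$ are covered. In particular, Theorem 2 follows from Theorem 1 and Hatcher's theorem exactly as in [GT]. Odd powers of $e$ cannot be allowed in general, since $\widehat e=\chi(S^d)=2$ for $W=D^{d+1}$.

Corollary C of [GT], that Pontryagin monomials give obstructions to fibrewise null-bordism, is immediate from Theorem 1.

The unoriented version stated in [GT] has the same proof. Take coefficients in $\mathbb Z/2$, use the mod 2 fundamental class, and note that $w_j(T)=i^*w_j(V)$. Then $\widehat X(\partial E)=0$ for every monomial $X$ in the Stiefel–Whitney classes.

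## 3. Theorem 2 without the Smale conjecture

Let $G\subset\mathrm{Diff}(\Sigma)$ be the preimage of $H_g$. Then $BG\simeq BH_g$ by [EE], which is needed already to state Theorem 2. Let $e$ be the vertical Euler class of $P=EG\times_G\Sigma\to BG$. We must show that $\int_{[\Sigma]}e^{2k}=0$.

Hatcher's theorem serves only to fill in $P$ by a bundle of handlebodies, and $(*)$ does not require the filling to be a manifold. We use instead two classical facts about surfaces.

**(a)** An oriented *topological* surface bundle has a vertical Euler class, namely the Euler class of its vertical tangent microbundle [M]. This class is natural under base change and under restriction to open subbundles. For smooth bundles it is the usual one.

**(b)** The inclusion $SO(3)\to\mathrm{Homeo}^+(S^2)$ is a homotopy equivalence (Kneser [K]).

Let $q:S\to Y$ be an oriented topological $S^2$-bundle with vertical Euler class $e_S$. Then
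$$e_S^2=q^*p\quad\text{for some }p\in H^4(Y).\tag{$**$}$$
To see this, we may assume that $Y$ is a CW complex. By (b), $S$ is the sphere bundle of an oriented 3-plane bundle $V$. Its vertical tangent bundle $\tau$ satisfies $\mathbb R\oplus\tau=q^*V$, so $e_S^2=p_1(\tau)=q^*p_1(V)$.

### Step 1: an action on the sphere

Choose $2g$ disjoint closed round discs in $S^2$. Pair them by $g$ Möbius maps, each taking the exterior of one disc onto the interior of its partner. These maps generate a free group $\Phi$, a classical Schottky group [Ma]. Its limit set $\Lambda$ is a Cantor set. With $\Omega=S^2\smallsetminus\Lambda$, we may identify
$$W=(\mathbb H^3\cup\Omega)/\Phi,\qquad \Sigma=\Omega/\Phi .$$

Each element of $G$ extends over $W$. It therefore lifts to $\Omega$, the boundary of the universal cover of $W$. Let $\widetilde G$ be the group of all such lifts, topologized as a subgroup of $G\times\mathrm{Homeo}(\Omega)$, with the compact-open topology on the second factor. A diffeomorphism near the identity has a unique lift near the identity, so $\widetilde G\to G$ is a covering homomorphism with kernel $\Phi$.

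Each $\lambda\in\Lambda$ has a neighbourhood basis of closed round discs $D$, translates of the original ones, with $\partial D\subset\Omega$ and $D\smallsetminus\Lambda$ connected. Thus $S^2$ is the end compactification of $\Omega$. Hence every $h\in\widetilde G$ extends uniquely to an orientation-preserving homeomorphism of $S^2$.

The resulting action $\widetilde G\times S^2\to S^2$ is continuous. It suffices to check this at $(1,\lambda)$ for $\lambda\in\Lambda$. Take two of the discs about $\lambda$, with $D'\subset\operatorname{int}D$. For $h$ near $1$, the circle $h^{-1}(\partial D)$ misses $D'$, and $h(\partial D')\subset\operatorname{int}D$. The connected set $h(D')$ then misses $\partial D$ and meets $\operatorname{int}D$, so it lies in $D$.

### Step 2: change of variables

Let $\widetilde G$ act diagonally on $Z=EG\times E\widetilde G$, and put
$$Y=Z/\widetilde G,\qquad P'=Z\times_{\widetilde G}\Omega\ \subset\ S=Z\times_{\widetilde G}S^2 .$$
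The maps $\Sigma\leftarrow\Omega\to\mathrm{point}$ induce maps of fibre bundles over $BG$,
$$P\xleftarrow{\ c\ }P'\xrightarrow{\ f\ }Y,$$
which on fibres are
$$\Sigma\longleftarrow E\widetilde G\times_\Phi\Omega\longrightarrow E\widetilde G/\Phi .$$

The left map is a bundle with contractible fibre $E\widetilde G$, hence a weak equivalence. So there is a unique class $\mu$ in the middle fibre with $c_*\mu=[\Sigma]$, and it is $\pi_1(BG)$-invariant by uniqueness. The space on the right is a $K(\Phi,1)$, so it has the homology and cohomology of a graph. In particular $f_*\mu=0$, and $(*)$ applies to both $c$ and $f$ with $d=2$.

Since $\Omega\to\Sigma$ is a local diffeomorphism, $c^*e$ is the vertical Euler class of the $\Omega$-bundle $f:P'\to Y$. This is an open subbundle of the $S^2$-bundle $S\to Y$. By (a) and $(**)$, we get $c^*e^2=f^*p$ for some $p\in H^4(Y)$. Using $(*)$ twice,
$$\kappa_{2k-1}(P)=\int_{[\Sigma]}e^{2k}=\int_\mu c^*e^{2k}=\int_\mu f^*p^k=\int_{f_*\mu}p^k=0.\qquad\blacksquare$$
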